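\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Condensation in a boundary driven chain]{Macroscopic condensation in a boundary driven chain with two conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic chain conserving mass and energy, used as a simplified discrete nonlinear Schr\"odinger equation, is put between two reservoirs which are not condensed. We prove a sharp condition for its stationary state to condense. When it holds, the whole excess of energy is carried by sites with energy proportional to the length of the chain, and the energy profile has no deterministic limit. When it fails, local equilibrium holds everywhere.
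\end{abstract}

\maketitle

\section{Introduction}

With two conserved quantities, the set of densities realized by Gibbs measures need not be convex. Diffusion averages the densities and may therefore take a system out of that set. We address the resulting problem, raised in \cite{GIP22}, \cite{GIP24}, of condensation induced by the boundaries.

The model comes from \cite{IPP14}, where it serves as a stochastic substitute for the discrete nonlinear Schr\"odinger equation at high density, see also \cite{RCKG}. Each of $N$ sites carries a mass $c_i\ge0$ and an energy $c_i^2$. At rate one, each triple of consecutive masses is replaced by a uniformly chosen triple with the same total mass and energy. This is the version without pinning, in which a large mass can move. The two end sites are refreshed from two different Gibbs laws.

The equilibrium theory is well understood \cite{SEM}, \cite{Cha}, \cite{Nam}. Gibbs laws have mass density $a$ and energy density $h$ with $h\le 2a^2$. In an isolated system with $h>2a^2$ the excess of energy goes to a single site. For the driven chain, Gotti, Iubini and Politi \cite{GIP22} observed in simulations that localization may appear in the interior although both reservoirs are subcritical. The mean profiles, computed exactly in \cite{GIP24}, are linear, and the segment joining the two reservoirs may indeed cross the parabola $h=2a^2$.

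Mean profiles do not say how an excess of energy is stored. It could be held by many peaks of intermediate height, and the energy profile would then obey a law of large numbers. Nor do they exclude peaks when the segment stays below the parabola. The stationary measure is not known and, to our knowledge, neither question has been answered rigorously.

We answer both in Theorem \ref{thm:main}. Peaks of intermediate height carry no energy in the limit. If the segment crosses the parabola, the excess is carried by sites with energy of order $N$; otherwise there is no condensate. The same argument shows that in the isolated chain such sites form within the diffusive time scale (Theorem \ref{thm:closed}).

Our starting point is the entropy method of \cite{GPV}, as used for stationary states in \cite{ELS}, and a representation of energy by random walks in the spirit of \cite{KMP}. An identity for the two-point function was used in \cite{RM} to locate the condensation threshold of an aggregation model. Here the two-point function does not satisfy a closed equation. The main new step, Lemma \ref{lem:contact}, controls the missing terms by the entropy produced when two peaks collide.

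\section{Model and main results}

Configurations are vectors $c\in[0,\infty)^N$, $N\ge3$, and $e_i:=c_i^2$. For $2\le i\le N-1$ let
\[
T_i=\{i-1,i,i+1\},\qquad S_i=\sum_{j\in T_i}c_j,\qquad Q_i=\sum_{j\in T_i}e_j .
\]
The nonnegative triples with given $S_i,Q_i$ form a \emph{fiber}: a circle, three arcs, or a finite set. Let $\Pi_i$ denote the average over the fiber with respect to normalized arc length (counting measure if it is finite), the other coordinates being fixed. This is a Feller kernel and an orthogonal projection in $L^2(dc)$. The function $\Pi_if$ is invariant under permutations of $T_i$.

A \emph{Gibbs law} is a probability on $[0,\infty)$ with density proportional to $e^{-\beta c^2-\alpha c}$, $\beta\ge0$. It is determined by its first two moments $(a,h)$, which range over $a^2<h\le2a^2$, and it depends continuously on them. We call it $\gamma_{a,h}$. Fix two such laws $\gamma_\pm=\gamma_{a_\pm,h_\pm}$. Let $\Pi_-$ resample $c_1$ from $\gamma_-$ and let $\Pi_+$ resample $c_N$ from $\gamma_+$. The generator is
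\begin{equation}\label{gen}
L=L_0+(\Pi_--1)+(\Pi_+-1),\qquad L_0=\sum_{i=2}^{N-1}(\Pi_i-1).
\end{equation}
For $x\in[0,1]$ set
\[
a(x)=(1-x)a_-+xa_+,\qquad h(x)=(1-x)h_-+xh_+,\qquad b(x)=2a(x)^2 .
\]
Since
\[
h(x)-b(x)=2x(1-x)(a_+-a_-)^2-(1-x)(2a_-^2-h_-)-x(2a_+^2-h_+),
\]
we have $h>b$ somewhere if and only if
\begin{equation}\label{crit}
\sqrt2\,|a_+-a_-|>\sqrt{2a_-^2-h_-}+\sqrt{2a_+^2-h_+}.
\end{equation}

\noindent{\bf Notation.} We put $Z=N^{-1}\sum_ie_i$. For an interval $J\subset[0,1]$ we write $i\in J$ when $i/N\in J$. Constants $C$ do not depend on $N$, and subscripts indicate dependence on auxiliary parameters. Integrals over configurations are with respect to Lebesgue measure.

\begin{thm}\label{thm:main}
The process has a unique stationary measure $\mu_N$, with expectation $\E$. For continuous $\varphi$, $N^{-1}\sum_i\varphi(i/N)c_i\to\int_0^1\varphi a$ in probability. Moreover
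\begin{equation}\label{nodust}
\lim_{M\to\infty}\lim_{\eps\to0}\limsup_{N\to\infty}\frac1N\sum_i\E\big[e_i;\ M<e_i\le\eps N\big]=0 .
\end{equation}

{\rm(a)} If \eqref{crit} holds, then for every interval $J\subset[0,1]$
\begin{equation}\label{cond}
\lim_{\eps\to0}\liminf_{N\to\infty}\frac1N\sum_{i\in J}\E\big[e_i;\ e_i>\eps N\big]\ge\int_J(h-b)_+\,dx .
\end{equation}

{\rm(b)} If \eqref{crit} fails, then $N^{-1}\sum_i\varphi(i/N)e_i\to\int_0^1\varphi h$ in probability for continuous $\varphi$. For every $x\in(0,1)$ and $k\ge1$ the law of $(c_{[xN]+1},\dots,c_{[xN]+k})$ converges to $\gamma_{a(x),h(x)}^{\otimes k}$.
\end{thm}

We shall see that $\E Z^2\le C$. Thus in case (a) there is $\eps>0$ such that
\[
\liminf_{N\to\infty}\mu_N\big(\max_ie_i>\eps N\big)>0,
\]
while in case (b) $\max_ie_i/N\to0$ in probability. In case (a) the measure $N^{-1}\sum_ie_i\delta_{i/N}$ has no deterministic limit along any subsequence: such a limit would be $h(x)dx$, which has no atoms. We do not identify the random limit.

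\begin{thm}\label{thm:closed}
Let the process with generator $L_0$ start from independent masses with uniformly bounded densities and fourth moments. Suppose $\E c_i=a_0(i/N)$ and $\E e_i=h_0(i/N)$, with $a_0,h_0$ continuous. Let $a(t,x)$, $h(t,x)$ solve $\partial_tu=2\partial_x^2u$ with these initial data and Neumann conditions. Then for $0\le t_1<t_2$ and every interval $J$
\[
\lim_{\eps\to0}\liminf_{N\to\infty}\int_{t_1}^{t_2}\frac1N\sum_{i\in J}\E\big[e_i(N^2t);\ e_i(N^2t)>\eps N\big]dt
\ge\int_{t_1}^{t_2}\!\!\int_J(h-2a^2)\,dx\,dt .
\]
\end{thm}

The right side is positive after a quench with $h_0>2a_0^2$. By Jensen's inequality it is also positive for a nonconstant local equilibrium with $h_0=2a_0^2$.

The proofs rest on the following points: $\bullet$ the entropy production is of order $1/N$ (Section \ref{sec:apriori}); $\bullet$ this makes contacts between peaks rare, which is incompatible with their diffusion unless the peaks are macroscopic (Section \ref{sec:peaks}); $\bullet$ the remaining sites have energy density at most $b$, and at least $b$ next to a peak (Section \ref{sec:profile}).

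\section{A priori bounds}\label{sec:apriori}

Let $\cL$ generate the following walk. For each $T_i$ containing its position, it jumps at rate one to a uniform site of $T_i$. From site $1$, respectively $N$, it is also absorbed at rate one in a point $\partial_-$, respectively $\partial_+$. The jump rates are symmetric; in the bulk they equal $2/3$ at distance one and $1/3$ at distance two. We have $Lc_i=(\cL c)_i$ and $Le_i=(\cL e)_i$, with the values $a_\pm$ and $h_\pm$ at $\partial_\pm$.

Let $\ell_i$ be the probability of absorption in $\partial_+$. The position is a martingale off the sites $1,2,N-1,N$, where the walk spends a bounded expected time. Hence $\ell_i=i/N+O(1/N)$. Summing $\cL\ell=0$ over $\{1,\dots,i\}$ gives $\nabla\ell_{i-1}+4\nabla\ell_i+\nabla\ell_{i+1}=3\ell_1$ for $2\le i\le N-2$, where $\nabla\ell_i=\ell_{i+1}-\ell_i$. Therefore
\begin{equation}\label{ell}
\ell_1=1-\ell_N=\frac2N+O(N^{-2}),\qquad
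\nabla\ell_i=\frac{\ell_1}2+O\big((2-\sqrt3)^{i\wedge(N-i)}/N\big).
\end{equation}

For a fixed configuration we also define a generator $\cG$ acting on two points $X,Y$. At an update of $T_i$ we draw the new energies $e'$. Each of the two points lying in $T_i$ then moves, independently, to $j\in T_i$ with probability $e'_j/Q_i$ (uniformly if $Q_i=0$). At an update of an end site, the points lying there are absorbed. Each point alone has generator $\cL$. Let $K$ be symmetric and vanish when a point is absorbed, and put $F_K=\sum_{i,j}K(i,j)e_ie_j$. With $i_-=1$, $i_+=N$,
\begin{equation}\label{pair}
LF_K=\sum_{i,j}e_ie_j\,\cG K(i,j)+\sum_\pm\Big\{2h_\pm\sum_{j\ne i_\pm}K(i_\pm,j)e_j+\gamma_\pm(c^4)K(i_\pm,i_\pm)\Big\}.
\end{equation}

\begin{prop}\label{prop:apriori}
There is a unique stationary measure $\mu_N$. It satisfies
\begin{equation}\label{means}
\begin{gathered}
\E c_i=a_-+(a_+-a_-)\ell_i,\qquad \E e_i=h_-+(h_+-h_-)\ell_i,\\
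\operatorname{Var}\Big(\sum_i\varphi_ic_i\Big)\le C\sum_i\varphi_i^2\quad\text{for all }\varphi\in\mathbb R^N,
\end{gathered}
\end{equation}
and has the following properties.
\begin{itemize}
\item[(A1)] It has a density $g^2$, $g\ge0$, and $\sum_i\int d_i\le C/N$, where $d_i:=(g-\Pi_ig)^2$.
\item[(A2)] $\max_i\E e_i\le C$ and $\E Z^2\le C$.
\item[(A3)] $|\E L_0G|\le CN^{-2}\|G\|_\infty$ for bounded $G$ independent of $c_1,c_N$.
\end{itemize}
\end{prop}

\noindent{\bf Proof.} Let $q$ solve $\cL q=-N^{-2}$, $q(\partial_\pm)=0$. Summing over sites gives $q_1+q_N=1/N$. For $K=q_X\wedge q_Y$ we have $\cG K\le-N^{-2}$, so \eqref{pair} yields $LF_K\le-Z^2+C(1+Z)$. Since $F_K\ge0$ and the process is Feller, a stationary measure exists and every stationary measure has $\E Z^2\le C$.

To prove uniqueness, note that the exchange of two neighboring masses stays on a fiber. Resample $c_1$ and carry it to site $N$ by exchanges, resample $c_1$ again and carry it to $N-1$, and so on. This produces any prescribed configuration, so stationary measures have full support. Now start near a configuration with distinct positive entries, use new values of the same kind, and follow each exchange by a small rotation along its fiber. The map from the $N$ new values to the final configuration is $C^1$-close to the identity. Hence the transition probability at time one, from all points of some open set, dominates a multiple of Lebesgue measure on another open set. Two stationary measures cannot then be mutually singular, which gives uniqueness. The absolutely continuous part of $\mu_N$ is nonzero and is itself stationary, so it equals $\mu_N$.

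The means in \eqref{means} follow from the linear equations, and (A2), (A3) are now clear. Let $\varphi^t=e^{t\cL}\varphi$, with zero values at $\partial_\pm$. The process $s\mapsto\sum_i\varphi^{t-s}_i(c_i(s)-\E c_i)$ is a martingale. By (A2) its expected quadratic variation is at most $C\int_0^t\langle\varphi^s,-\cL\varphi^s\rangle ds\le C\sum_i\varphi_i^2$. Letting $t\to\infty$ gives the variance bound.

It remains to prove (A1). Let $\nu_\pm=\gamma_\pm^{\otimes N}$ and let $H$ be the entropy relative to $\nu_-$. For a probability $\mu$ with density $g^2$ write $\cD_i(\mu)=\int(g-\Pi_ig)^2$. This functional is convex in $\mu$ and continuous in total variation. If $H(\mu)<\infty$, then
\[
H(\mu)-H(\mu\Pi_i)=H(\mu\,|\,\mu\Pi_i)\ge\int\big(g-\sqrt{\Pi_ig^2}\big)^2\ge\cD_i(\mu).
\]
The kernel $\Pi_-$ does not increase $H$, and $\Pi_+$ does not increase the entropy relative to $\nu_+$. Since $\log d\nu_+/d\nu_-$ is affine in $\sum c_i$ and $\sum e_i$, the law $\mu^t$ at time $t$ satisfies
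\[
\frac d{dt}H(\mu^t)\le-\sum_i\cD_i(\mu^t)+C|\mu^t(c_N)-a_+|+C|\mu^t(e_N)-h_+| .
\]
As $t\to\infty$ the last two terms tend to a limit $O(1/N)$, by \eqref{ell}. Start from a law with bounded, compactly supported density, close to $\mu_N$ in total variation. Its time averages remain equally close to $\mu_N$, and convexity gives (A1). \qed

\medskip
We next describe a fiber. Write $Q=S^2/3+3\varrho^2/2$. In decreasing order, the three masses are
\begin{equation}\label{arc}
\tfrac S3+\varrho\cos(\tfrac\pi3-t),\qquad \tfrac S3+\varrho\cos(\tfrac\pi3+t),\qquad \tfrac S3-\varrho\cos t .
\end{equation}
Here $t$ is uniform on $[t_0,\pi/3]$, where $t_0\ge0$ is the first value at which the last entry is nonnegative. Put $m=S/3-\varrho/2$, and write $m_i$ for its value on $T_i$.

\begin{lemma}\label{lem:fiber}
{\rm(a)} On the whole fiber the middle mass lies in $[m,9m]$.

{\rm(b)} If $m>0$, the smallest mass is at most $\kappa m$ with probability at most $\sqrt\kappa$.

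{\rm(c)} As $Q\to\infty$ with $m$ bounded, the two smallest masses are $(sm,(2-s)m)+o(1)$, with $s$ uniform on $[0,1]$.
\end{lemma}

\noindent{\bf Proof.} The middle mass decreases in $t$ and equals $m$ at $t=\pi/3$. The product of the two largest masses is at most $(S^2-Q)/2$. Evaluated at $t=\pi/3$, this is at most $3Sm$. The largest mass is at least $S/3$, and (a) follows. Let $s=(t-t_0)/(\pi/3-t_0)$. By concavity of the sine,
\[
\cos t_0-\cos t=2\sin\tfrac{t+t_0}2\sin\tfrac{t-t_0}2\ge s^2(\cos t_0-\cos\tfrac\pi3).
\]
So the smallest mass is at least $s^2m$, which is (b). For (c), expand \eqref{arc} at $t=\pi/3$. \qed

\medskip
In particular, for distinct $j,k\in T_i$ we have $e_je_k\le81\,Q_im_i^2$ on the whole fiber.

If $V\ge0$ is invariant under a permutation $\pi$ of $T_i$, comparison with $\Pi_ig$ gives
\begin{equation}\label{perm}
\int V(g\circ\pi-g)^2\le4\int Vd_i .
\end{equation}
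Let $\tau_{jk}$, $2\le j<k\le N$, exchange $c_j$ and $c_k$. It is a product of neighboring exchanges, each used at most twice. So if $V$ is invariant under all permutations of $\{j,\dots,k\}$,
\begin{equation}\label{move}
\int V(g\circ\tau_{jk}-g)^2\le16(k-j)\sum_{l=j}^{k-1}\int Vd_l .
\end{equation}

\begin{lemma}\label{lem:exch}
Assume {\rm(A1)}. Let $V_i\ge0$, $\sum_iV_i\le AN$ and $|u_i|\le1$.

{\rm(a)} Let $V_i$ be invariant under the permutations of an interval of at most $\delta N$ sites, not containing $1$. Let $\tau_i$ be a product of at most $k$ transpositions in that interval. Then
\[
\frac1N\sum_i\big|\E[V_i(u_i\circ\tau_i-u_i)]\big|\le C_kA\sqrt\delta .
\]

{\rm(b)} If $V_i$ is constant on the fibers of $\Pi_i$, then
\[
\frac1N\sum_i\big|\E[V_i(\Pi_iu_i-u_i)]\big|\le CAN^{-1/2}.
\]
The same holds with $u_i\circ\pi$ in place of $\Pi_iu_i$, for $\pi$ a permutation of $T_i$.
\end{lemma}

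\noindent{\bf Proof.} After a change of variables, the $i$-th term in (a) is at most
\[
2(\E V_i)^{1/2}\Big(\int V_i(g\circ\tau_i^{-1}-g)^2\Big)^{1/2}.
\]
Sum by the Schwarz inequality and use \eqref{move} and (A1). In (b), $V_i(\Pi_iu_i-u_i)$ is orthogonal to $(\Pi_ig)^2$, so the $i$-th term is at most $4(\E V_i)^{1/2}(\int V_id_i)^{1/2}$. For the last statement use $\Pi_i(u_i\circ\pi)=\Pi_iu_i$. \qed

\section{The size of the peaks}\label{sec:peaks}

In this section $\E$ refers to any sequence of measures satisfying (A1)--(A3). Fix $z,\eta$ with $[z-2\eta,z+3\eta]\subset(0,1)$ and let
\[
I=[z,z+\eta],\qquad I'=[z-\tfrac\eta2,z+\tfrac{3\eta}2],\qquad I''=[z-\eta,z+2\eta].
\]
Take a smooth $0\le\chi\le1$, equal to one near $I''$ and supported in $(z-2\eta,z+3\eta)$. For $w>0$ define
\[
W=\frac1N\sum_i\chi(i/N)e_i,\qquad \omega=(1-W/w)_+,\qquad \cD''=\sum_{i\in I''}\int d_i .
\]
The cutoff $\omega$ is unchanged by updates and permutations in $I''$. Where $\omega>0$, the energy in $I''$ is at most $wN$. Throughout, $N$ is large in terms of $w$ and $\eta$.

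We first bound the weight of the triples containing two large masses,
\[
\Gamma(M):=\frac1N\sum_{i\in I'}\E\big[\omega\,Q_im_i^2;\ m_i>M\big].
\]

\begin{lemma}\label{lem:contact}
For all $M\ge0$,
\[
\Gamma(M)\le Cw^2N\cD''+C_{w,\eta}(1+M)^{-1/4}.
\]
\end{lemma}

\noindent{\bf Proof.} We bring a small mass next to the two large ones, and then use that such a triple is atypical on its fiber. Let $\kappa\in(0,1)$ be a numerical constant, chosen below, and set
\begin{gather*}
B_k=9^k,\qquad \cA_k=\sum_{i\in I'}\E[\omega Q_i;\ m_i>B_k],\\
n_k=1+\#\{j\in I'':c_j>\kappa B_k\}.
\end{gather*}
Only the $k$ with $B_k^2\le wN$ contribute, and we restrict to them. Where $\omega>0$,
\begin{equation}\label{count}
\sum_kn_kB_k^2\le C\kappa^{-2}wN,\qquad n_k\le\eta N/10\quad\text{for }k\ge k_0(w,\eta).
\end{equation}
Fix $k\ge k_0$ and $i\in I'$, write $B,n$ for $B_k,n_k$, and put
\[
U_i=\omega Q_i\one_{\{m_i>B/9\}},\qquad V_i=\omega(e_{i-1}+e_i)\one_{\{c_{i-1}>B,\ c_i>B\}}.
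\]
By Lemma \ref{lem:fiber}(a), $V_i\le U_i$. If $m_i>B$, the two largest masses in $T_i$ exceed $B$ and carry at least $2/3$ of $Q_i$. Summing over the three cyclic permutations $\pi$ of $T_i$ and using \eqref{perm},
\begin{equation}\label{s1}
\E[\omega Q_i;\ m_i>B]\le\frac32\sum_\pi\E[V_i\circ\pi]\le9\,\E V_i+36\int U_id_i .
\end{equation}
At least $n$ of the sites $j=i+1,\dots,i+2n$ have $c_j\le\kappa B$. Hence
\[
V_i\le\sum_{j>i}\frac{V_i}n\one_{\{j\le i+2n\}}\one_{\{c_j\le\kappa B\}} .
\]
The factor $n^{-1}V_i\one_{\{j\le i+2n\}}$ is invariant under permutations of $\{i+1,\dots,j\}$. We change variables by $\tau_{i+1,j}$ and apply \eqref{move}:
\begin{equation}\label{s2}
\E V_i\le4\,\E[V_i;\ c_{i+1}\le\kappa B]+C\int nV_i\sum_{l\in I''}d_l .
\end{equation}
In the first term on the right, the smallest mass of $T_i$ is at most $9\kappa m_i$. Write $g^2\le2d_i+2(\Pi_ig)^2$. Lemma \ref{lem:fiber}(b) and $(\Pi_ig)^2\le\Pi_ig^2$ give
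\begin{equation}\label{s3}
\E[V_i;\ c_{i+1}\le\kappa B]\le2\int U_id_i+6\sqrt\kappa\,\E U_i .
\end{equation}
Summing \eqref{s1}--\eqref{s3} over $i$, we obtain $\cA_k\le216\sqrt\kappa\,\cA_{k-1}+\mathcal E_k$, where $\mathcal E_k$ collects the terms containing $d_i$ or $d_l$. We have $\sum_iV_i\le2wN$, and $\sum_kB_k^2U_i\le C\omega Q_im_i^2\le C(wN)^2$. Together with \eqref{count} this gives
\[
\mathcal E:=\sum_{k\ge k_0}B_k^2\mathcal E_k\le C\kappa^{-2}(wN)^2\cD'' .
\]
Choose $\kappa$ so that $81\cdot216\sqrt\kappa\le1/2$. The finite sums $\Sigma_k=\sum_{l\ge k}B_l^2\cA_l$ then satisfy
\[
\Sigma_k\le\tfrac12\Sigma_{k-1}+\mathcal E,\qquad k\ge k_0 .
\]
Since $\Sigma_{k_0-1}-\Sigma_{k_0}\le3wNB_{k_0-1}^2$, we get first $\Sigma_{k_0-1}\le C_{w,\eta}N+2\mathcal E$ and then $\Sigma_k\le C_{w,\eta}2^{-k}N+4\mathcal E$. Finally $N\Gamma(M)\le81\Sigma_k$ if $B_k\le M$, and the triples with $m_i\le B_{k_0}$ contribute at most $C_{w,\eta}$ to $\Gamma$. \qed

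\medskip
The next proposition carries this bound from neighboring sites to distances of order $N$. From now on $R=[\delta N]$. Let $e_i^>=e_i\one_{\{c_i>M\}}$ and $e_i^\le=e_i-e_i^>$.

\begin{prop}\label{prop:pairs}
For $M\ge1$,
\[
\limsup_{\delta\to0}\limsup_{N\to\infty}\Big\{\frac1{NR}\sum_{i\in I}\sum_{j=i+1}^{i+R}\E[\omega\,e_i^>e_j^>]-Cw^2N\cD''\Big\}\le C_{w,\eta}M^{-1/4}.
\]
\end{prop}

\noindent{\bf Proof.} Let $\delta<\eta/8$. Take a smooth $0\le\theta\le1$, equal to one within distance $\eta/8$ of $I$, vanishing at distance $\eta/4$ or more, and with $|\theta'|\le C/\eta$. Define
\[
K(r)=\frac{(R+2-r)_+^2}{R+2},\qquad \theta_{ij}=\theta\Big(\frac{i+j}{2N}\Big),\qquad
F=\frac1N\sum_{i,j}\theta_{ij}K(|i-j|)e_ie_j .
\]
No update changes both $F$ and $\omega$, so $L_0(\omega F)=\omega L_0F+FL_0\omega$. By convexity,
\[
L_0\omega\ge-w^{-1}\one_{\{W<w\}}L_0W,\qquad\text{while}\quad |L_0W|\le C_\eta Z/N^2 .
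\]
Also $0\le F\le C\delta w^2N^2$ when $W<w$. Thus (A2) and (A3) imply
\begin{equation}\label{LF}
\E[\omega L_0F]\le C_{w,\eta}\,\delta .
\end{equation}

We compare $L_0$ with the generator $L^*$ which permutes each $T_i$ uniformly at rate one. Both kinds of update are exchangeable and conserve $Q_i$. They therefore act in the same way on products with at most one factor in $T_i$. Let $p_i$ be the average of the three products $e_je_k$, $j<k$ in $T_i$. Then
\begin{equation}\label{star}
L_0F=L^*F+\frac1N\sum_{i\in I'}\lambda_i(\Pi_ip_i-p_i),
\end{equation}
where
\[
\lambda_i=\sum_{j\ne k\in T_i}\theta_{jk}K(|j-k|)-2\sum_{j\in T_i}\theta_{jj}K(0).
\]
The increments of $K$ are bounded and $K(0)|\theta'|/N\le C$, so $|\lambda_i|\le C$. Recall that $p_i,\Pi_ip_i\le81Q_im_i^2$. The terms of \eqref{star} with $m_i>M/9$ thus contribute at most $C\Gamma(M/9)$ in absolute value to $\E[\omega L_0F]$. The others contribute $o(1)$ as $N\to\infty$, by Lemma \ref{lem:exch}(b).

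Under $L^*$ the distance between two marked sites is a walk on $\{1,2,\dots\}$. It jumps by $\pm1$ at rate $4/3$ each and by $\pm2$ at rate $2/3$ each, the jumps leaving this set being suppressed. Call $\cH$ its generator. Its rates are symmetric and $K$ is convex, so
\begin{equation}\label{HK}
\begin{gathered}
\sum_{r\ge1}\cH K(r)=0,\qquad \sum_{r\ge1}|\cH K(r)|\le C,\qquad \cH K(r)\ge0\quad(r\ge3),\\
\cH K(r)=\frac8{R+2}\quad(3\le r\le R).
\end{gathered}
\end{equation}
We claim that
\begin{equation}\label{Lstar}
\E[\omega L^*F]=\frac2N\sum_{r\ge1}\cH K(r)\sum_i\theta_{i,i+r}\E[\omega e_ie_{i+r}]+O_{w,\eta}(\delta)+o(1).
\end{equation}
Indeed, the midpoint of two marked sites is a martingale. The terms with second differences of $\theta$, including those with $i=j$, are at most $C_\eta N^{-3}R(wN)^2$. The terms with first differences of both $\theta$ and $K$ cancel by symmetry when $r\ge3$. When $r\le2$ they contribute at most $C_\eta\Gamma(0)/N$.

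In \eqref{Lstar} write
\[
e_ie_{i+r}=e_i^>e_{i+r}^>+e_ie_{i+r}^\le+e_i^\le e_{i+r}^> .
\]
In each of the last two terms we keep the possibly large factor fixed and move the bounded factor next to it. By Lemma \ref{lem:exch}(a) and the smoothness of $\theta$, the resulting sum over $i$, divided by $N$, equals its value for $r=1$ up to $O_{M,w,\eta}(\sqrt\delta)$. This holds uniformly in $r\le R+4$. By \eqref{HK}, these two terms contribute $O_{M,w,\eta}(\sqrt\delta)$ in total.

The terms $e_i^>e_{i+r}^>$ with $r\le2$ contribute at most $C\Gamma(M/9)$ in absolute value, and those with $r\ge3$ are nonnegative. Combining with \eqref{LF},
\[
\frac1{NR}\sum_{i\in I}\sum_{j=i+1}^{i+R}\E[\omega e_i^>e_j^>]\le C\Gamma(M/9)+C_{M,w,\eta}\sqrt\delta+o(1).
\]
Lemma \ref{lem:contact} concludes the proof. \qed

\begin{thm}\label{thm:dust}
Conditions {\rm(A1)--(A3)} imply \eqref{nodust}.
\end{thm}

\noindent{\bf Proof.} Let $y_i=e_i^>\one_{\{e_i\le\eps N\}}$ and $Y_I=N^{-1}\sum_{i\in I}y_i$. Divide $I$ into at most $2\eta/\delta$ blocks of at most $R$ sites. By the Schwarz inequality, where $\omega>0$,
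\[
\frac{\delta}{2\eta}(NY_I)^2\le2\sum_{i\in I}\sum_{j=i+1}^{i+R}y_iy_j+\eps wN^2 .
\]
Now cover $[0,1]$, except for two end strips of length at most $4\eta$, by adjacent intervals $I$ as above. Each has its own $W_I$ and $\omega_{I,w}$. By (A1), the sum of the corresponding $N\cD''$ is bounded. Divide the last inequality by $\delta N^2$ and apply Proposition \ref{prop:pairs}, letting $N\to\infty$, $\eps\to0$, $\delta\to0$, $M\to\infty$ in this order. We get, for every $w>0$,
\begin{equation}\label{L2}
\lim_{M\to\infty}\lim_{\eps\to0}\limsup_{N\to\infty}\sum_I\E[\omega_{I,w}Y_I^2]\le C\eta w^2 .
\end{equation}

We split $N^{-1}\sum_i\E y_i$ into four parts and bound each in the same limit. By (A2), the end strips give at most $C\eta$ and the event $\{Z>A\}$ at most $C/A$. The intervals with $W_I\le w/2$ have $\omega_{I,w}\ge1/2$, and there are at most $1/\eta$ of them. By \eqref{L2} they give at most $Cw$. On $\{Z\le A\}$ there are at most $CA/w$ other intervals, and on these $\omega_{I,2A}\ge1/2$. By \eqref{L2} with $2A$ in place of $w$, they give at most $C(A/w)^{1/2}(\eta A^2)^{1/2}$. Let $\eta\to0$, then $A\to\infty$ and $w\to0$. \qed

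\section{The macroscopic profile}\label{sec:profile}

Let $P_i=R^{-1}\sum_{j=i+1}^{i+R}\delta_{c_j}$, with $i$ uniform in $\{1,\dots,N-R\}$. By (A2) the laws of $(x,P)=(i/N,P_i)$ are tight. We denote by $\Q$ any limit along subsequences, first as $N\to\infty$ and then as $\delta\to0$, and put $\mathsf e=P(c^2)$. Along the same subsequence of $N$,
\begin{equation}\label{onesite}
\frac1N\sum_i\varphi(i/N)\,\E u(c_i)\to\Q\big(\varphi(x)P(u)\big)
\end{equation}
for bounded continuous $u$ and piecewise continuous $\varphi$.

\begin{prop}\label{prop:local}
Under {\rm(A1)} and {\rm(A2)}, $\Q$-almost surely $P$ is a Gibbs law or a point mass. In particular $\mathsf e\le2P(c)^2$.
\end{prop}

\noindent{\bf Proof.} Let $\Psi(P)$ be bounded and uniformly continuous, and let $v$ be a bounded continuous function of three masses. The weight $\Psi(P_i)$ is invariant under permutations of $\{i+1,\dots,i+R\}$, and an update changes it by $o(1)$. Apply Lemma \ref{lem:exch}(b) to $\Psi(P_i)v(c_{i+1},c_{i+2},c_{i+3})$. Then use Lemma \ref{lem:exch}(a) to move the three sites to uniformly chosen positions in the window. This gives $\Q\big(\Psi(P)\,P^{\otimes3}(\Pi v-v)\big)=0$, where $\Pi$ is the average over fibers. Hence $P^{\otimes3}$ is almost surely invariant under $\Pi$.

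The vector field $(c_2-c_3)\partial_1+(c_3-c_1)\partial_2+(c_1-c_2)\partial_3$ generates the rotation along fibers. Applied to $u\otimes v\otimes v'$, with factors in $C_c^\infty(0,\infty)$, it gives a function with zero average on each fiber. Therefore
\[
P(\partial u)\big[P(cv)P(v')-P(v)P(cv')\big]+\text{cyclic permutations}=0 .
\]
If the support of $P$ has two points in $(0,\infty)$, we can choose $v,v'$ so that the bracket is not zero. Then $P(\partial u)=P((\alpha+2\beta c)u)$ for some $\alpha,\beta$ and all $u$. So on $(0,\infty)$ the measure $P$ is a multiple of a Gibbs law. Otherwise it has at most one atom there and nothing else. In both cases $P(\{0\})\in\{0,1\}$, because triples with exactly one zero have probability zero after an update. \qed

\medskip
For the rest of the section we work with $\mu_N$. By \eqref{means} and (A2) we have $P(c)=a(x)$, $\Q$-almost surely. Together with Fatou's lemma,
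\begin{equation}\label{back}
\mathsf e\le b(x),\qquad \Q(\mathsf e\,|\,x)\le h(x).
\end{equation}

\begin{prop}\label{prop:ineq}
For the stationary measure,
\begin{equation}\label{ineq}
\Q\big((\mathsf e-h)^2+2(b-h)(h-\mathsf e)\big)\le0 .
\end{equation}
\end{prop}

\noindent{\bf Proof.} We use \eqref{pair} with
\[
K=\ell_X\wedge\ell_Y-\ell_X\ell_Y=\tfrac12(\ell_X+\ell_Y)-\tfrac12|\ell_X-\ell_Y|-\ell_X\ell_Y ,
\]
where $\ell(\partial_-)=0$ and $\ell(\partial_+)=1$. We have $\cL\ell=0$. Given the new configuration, the two points move independently. Hence $\sum_{i,j}e_ie_j\cG(\ell_X\ell_Y)(i,j)$ is a sum over updates of averages of squares, and is nonnegative. Also $K(1,j)\le\ell_1(1-\ell_j)$ and $K(N,j)\le(1-\ell_N)\ell_j$. By \eqref{ell} and \eqref{means}, the expectation of the boundary terms in \eqref{pair} is at most
\[
4\int_0^1\big(h_-(1-x)+h_+x\big)h(x)\,dx+o(1)=4\int_0^1h^2+o(1).
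\]
Since $\E LF_K=0$, we obtain
\begin{equation}\label{kink}
\sum_{i,j}\E\big[e_ie_j\,\cG|\ell_X-\ell_Y|(i,j)\big]\le8\int_0^1h^2+o(1).
\end{equation}
Every term is nonnegative, by convexity and $\cL\ell=0$. We may therefore restrict the sum and insert cutoffs.

Keep only $|j-i|\le2$ and $i\in J=[\eta,1-\eta]$. By \eqref{ell}, $\ell$ is affine there with slope $(1+o(1))/N$, up to exponentially small errors. The sum over $j$ is thus this slope times
\[
\psi_i=2\sum_{1\le|j-i|\le2}e_ie_j+\sum_{k:\,i\in T_k}\Big\{e_iQ_kD_k-\sum_{j\in T_k}|i-j|e_ie_j\Big\},
\]
where
\[
D_k=Q_k^{-2}\,\Pi_k\Big(\sum_{j,j'\in T_k}|j-j'|e_je_{j'}\Big).
\]
The first sum in $\psi_i$ comes from the triples containing one of the two points, the second from those containing both.

Let $\bar S_i,\bar Q_i$ be the mass and energy in $\{i-2,\dots,i+2\}$, and let
\[
\xi_i=\one_{\{Z\le A\}}\one_{\{\bar S_i^2-\bar Q_i\le8M\bar S_i\}} .
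\]
This cutoff is invariant under all updates within these five sites. If $\xi_i=1$, their second largest mass is at most $20M$, so each term of $\psi_i$ is at most $CM^2\bar Q_i$. Conversely, $\xi_i=1$ if $Z\le A$ and four of the five masses are at most $M$.

Apply Lemma \ref{lem:exch}(b) with weights $\xi_i\bar Q_i$. In $N^{-1}\sum_{i\in J}\E[\xi_i\psi_i]$ we may replace each product of two distinct energies by $e_{i-2}e_{i-1}$, and $e_iQ_kD_k$ by $\frac83e_{i-2}e_{i-1}$. The braces then cancel after summing over $k$, and \eqref{kink} becomes
\begin{equation}\label{kink2}
\limsup_{N\to\infty}\frac1N\sum_{i\in J}\E[\xi_i\,e_{i-2}e_{i-1}]\le\int_0^1h^2 .
\end{equation}

Fix $\eps>0$ and consider the finite measures
\[
\frac1N\sum_{i\in J}\E\big[(e_i-\eps N)_+\one_{\{Z\le A\}}\,\delta_{(i/N,P_i)}\big].
\]
We shall prove below that they are tight as $N\to\infty$ and then $\delta\to0$, and that every limit $\Q'$ satisfies
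\begin{equation}\label{hot}
\Q'(\mathsf e)\ge\Q'(b).
\end{equation}

In \eqref{kink2} we retain three disjoint events. In the first, all five masses are at most $M$. In the other two, one of $e_{i-2},e_{i-1}$ exceeds $\eps N$ and the remaining four masses are at most $M$. The last two events contribute equally in the limit, by Lemma \ref{lem:exch}(b). Use Lemma \ref{lem:exch}(a) to move the bounded masses to uniform positions in a window of $R$ sites. For continuous $0\le\zeta,\zeta'\le1$ supported in $[0,M]$ we obtain
\[
\Q\big(\one_J\,P(c^2\zeta)^2P(\zeta)^3\big)-\frac{C_\zeta}{A^2}+2\,\Q'\big(P(c^2\zeta')P(\zeta')^3\big)\le\int_0^1h^2 .
\]
Here $M$ is arbitrary, so we can let $\zeta'\uparrow1$ and apply \eqref{hot}. By Theorem \ref{thm:dust}, \eqref{means}, \eqref{onesite} and (A2), the lower limit of $\Q'(b)$, as $\eps\to0$ and $A\to\infty$, is at least $\Q(\one_J\,b\,(h-\mathsf e))$. Finally let $\zeta\uparrow1$ and $\eta\to0$. We get
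\[
\Q\big(\mathsf e^2+2b(h-\mathsf e)\big)\le\Q(h^2),
\]
which is \eqref{ineq}.

\medskip
\noindent{\bf Proof of \eqref{hot}.} Cover $J$ by finitely many intervals as in Section \ref{sec:peaks}. Apply Proposition \ref{prop:pairs} with $w=2A$ and threshold one. It shows that $P(c^2\one_{\{c>1\}})$ has bounded integral under the measures above, as $N\to\infty$ and then $\delta\to0$. So they are tight, and the mean $P(c)$ passes to the limit. By \eqref{means}, with probability tending to one the means $P_i(c)$ are within $C\delta$ of $a(i/N)$ for all $i\in J$. The total weight is at most $A$, hence $P(c)=a(x)$, $\Q'$-almost everywhere.

Let $\zeta$ be continuous with compact support, $0\le\zeta\le1$, and set
\[
u(c,c')=(c^2+c'^2-4cc')\,\zeta(c+c').
\]
Let $u_i$ be $u$ evaluated at the two smallest masses of $T_i$. Since
\[
\int_0^1\big(s^2+(2-s)^2-4s(2-s)\big)ds=0,
\]
Lemma \ref{lem:fiber} shows that $\Pi_iu_i\to0$ uniformly as $Q_i\to\infty$. Lemma \ref{lem:exch}(b) then gives
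\[
\frac1N\sum_{i\in J}\E\big[(Q_i-\eps N)_+\one_{\{Z\le A\}}u_i\big]\to0 .
\]
When $u_i\ne0$, $Q_i$ differs by a bounded amount from the largest energy in $T_i$. The three positions of that energy contribute equally in the limit. Moving the two small masses by Lemma \ref{lem:exch}(a), we find $\Q'(P^{\otimes2}(u))=0$. Consequently
\[
2\,\Q'(\mathsf e)\ge4\,\Q'\Big(\iint cc'\,\zeta(c+c')\,P(dc)P(dc')\Big).
\]
As $\zeta\uparrow1$ the right side tends to $4\Q'(a^2)=2\Q'(b)$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:closed}}

\noindent{\bf Proof of Theorem \ref{thm:main}.} Uniqueness and the law of large numbers for the mass are contained in Proposition \ref{prop:apriori}, and \eqref{nodust} is Theorem \ref{thm:dust}. For (a) we combine three facts, valid for any interval $J$.
\begin{itemize}
\item[(i)] $N^{-1}\sum_{i\in J}\E e_i\to\int_Jh$, by \eqref{means}.
\item[(ii)] $\limsup_NN^{-1}\sum_{i\in J}\E[e_i;\ e_i\le M]\le\int_Jb$ for every $M$, by \eqref{onesite} and \eqref{back}.
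\item[(iii)] The sites with $M<e_i\le\eps N$ are negligible, by \eqref{nodust}.
\end{itemize}
They show that the left side of \eqref{cond} is at least $\int_J(h-b)$. Applying this to the interval $J\cap\{h>b\}$ gives \eqref{cond}.

In case (b) we have $b\ge h$. By \eqref{back} the second term in \eqref{ineq} has nonnegative expectation, so $\mathsf e=h(x)$ almost surely, for every limit $\Q$. Since $h>a^2$, Proposition \ref{prop:local} gives $P=\gamma_{a(x),h(x)}$. It follows that
\begin{equation}\label{lln}
\frac1N\sum_i\varphi(i/N)u(c_i)\to\int_0^1\varphi(x)\,\gamma_{a(x),h(x)}(u)\,dx
\end{equation}
in probability, for bounded continuous $u$ and piecewise continuous $\varphi$. By (i), the expected energy per site above level $M$ vanishes as $N\to\infty$ and then $M\to\infty$. Hence \eqref{lln} also holds for $u=c^2$.

Finally fix $x\in(0,1)$ and $i=[xN]$. Use Lemma \ref{lem:exch}(a) with the single weight $V_i=N$. For bounded continuous $u$ it gives
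\[
\big|\E u(c_{i+1},\dots,c_{i+k})-\E P_i^{\otimes k}(u)\big|\le C_{k,u}\sqrt\delta+o(1).
\]
By \eqref{lln}, $P_i$ converges in probability to the average of $\gamma_{a(y),h(y)}$ over $y\in[x,x+\delta]$. Letting $\delta\to0$ completes the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:closed}.} Let $\bar\mu_N$ be the average of the laws of the process over the time interval $[N^2t_1,N^2t_2]$. The product of exponential laws of mean one is reversible for $L_0$, and the initial entropy relative to it is at most $CN$. The entropy inequality in the proof of Proposition \ref{prop:apriori}, now without boundary terms, gives (A1) for $\bar\mu_N$. Property (A2) follows from the linear equation for the means and the conservation of $Z$. Property (A3) follows from Dynkin's formula. Hence (iii) holds for $\bar\mu_N$.

The walk without absorption has symmetric rates and variance $4$ per unit time in the bulk. So the mean profiles converge to $a(t,x)$ and $h(t,x)$, which gives (i) with $h$ replaced by its time average. The martingale used for \eqref{means}, together with the independence of the initial masses, gives the law of large numbers for the mass at each time. In the definition of $\Q$ we now record also the uniformly distributed time $t$. Then $P(c)=a(t,x)$ almost surely, and Proposition \ref{prop:local} gives (ii) with $b$ replaced by the time average of $2a^2$. We conclude as in case (a). \qed

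\end{document}
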